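\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\pH}{{}^{\mathfrak{p}}\mathcal{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\scpr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

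\begin{document}

\title[Local cohomology and positive semidefinite matrices]{Local cohomology with determinantal support via positive semidefinite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Raicu and Weyman for the $\D$-module composition factors of local cohomology with support in the rank varieties of general, skew-symmetric and symmetric matrices. The three cases are treated together. Schur complements reduce the problem to counting the factors supported at the origin, and the Fourier--Sato transform expresses that count through the compactly supported cohomology of the positive semidefinite matrices of bounded rank. The Gauss polynomials in the formulas then appear as Poincar\'e polynomials of complex, quaternionic and real Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

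Let $X$ be one of the spaces $\C^{m\times n}$ (with $m\geq n$), $\bigwedge^2\C^n$, $\Sym^2\C^n$ of general, skew-symmetric or symmetric matrices. Denote by $Y_p\subset X$ the locus where the rank is at most $p$ (at most $2p$ in the skew-symmetric case), and by $D_p=\mc{L}(Y_p,X)$ its intersection homology $\D_X$-module. The local cohomology modules $\mc{H}^j_{Y_p}(\mc{O}_X)$ are holonomic, hence of finite length, and Raicu and Weyman determined their composition factors. The purpose of this note is to derive their result from one elementary calculation with positive semidefinite matrices.

To state it, we collect the classes of these modules in the Grothendieck group of holonomic $\D_X$-modules into a polynomial, and recall the \defi{Gauss polynomials}:
\[
H_p(q)=\sum_{j\geq 0}\,[\mc{H}^j_{Y_p}(\mc{O}_X)]\cdot q^j,
\qquad
\binom{N}{k}_q=\prod_{i=1}^{k}\frac{1-q^{N-k+i}}{1-q^i}.
\]

\begin{main*}[Raicu--Weyman \cite{RW14,RW16}]\leavevmode
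\begin{itemize}
\item For $X=\C^{m\times n}$ and $0\leq p<n\leq m$,
\begin{equation}\label{eq:general}
H_p(q)=\sum_{s=0}^p[D_s]\cdot q^{(n-p)^2+(n-s)(m-n)}\cdot\binom{n-s-1}{p-s}_{q^2}.
\end{equation}
\item For $X=\bigwedge^2\C^n$, $r=\lfloor n/2\rfloor$ and $0\leq p<r$,
\begin{equation}\label{eq:skew}
H_p(q)=\begin{cases}
\displaystyle\sum_{s=0}^p[D_s]\cdot q^{2(r-p)^2+(r-p)+2(p-s)}\cdot\binom{r-s-1}{p-s}_{q^4}&\text{if }n=2r+1,\\[3ex]
\displaystyle\sum_{s=0}^p[D_s]\cdot q^{2(r-p)^2-(r-p)}\cdot\binom{r-s-1}{p-s}_{q^4}&\text{if }n=2r.
\end{cases}
\end{equation}
\item For $X=\Sym^2\C^n$ and $0\leq p<n$,
\begin{equation}\label{eq:symm}
H_p(q)=\sum_{\substack{0\leq s\leq p\\ p-s\text{ even}}}[D_s]\cdot q^{1+\binom{n-s+1}{2}-\binom{p-s+2}{2}}\cdot\binom{\lfloor\frac{n-s-1}{2}\rfloor}{\frac{p-s}{2}}_{q^{-4}}.
\end{equation}
\end{itemize}
\end{main*}

The degree of $H_p(q)$ is the local cohomological dimension of $X$ along $Y_p$, so the theorem contains the calculations of this invariant by Bruns--Schw\"anzl \cite{BS} and Barile \cite{Bar}. Singular cohomology was used by Lyubeznik, Singh and Walther \cite{LSW} to find the top local cohomology module when it is supported at the origin. Our argument is also topological, but it counts the copies of $D_0$ in every degree, whatever the support.

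We know of two earlier approaches to the Main Theorem. The original one \cite{RW14,RW16} filters the coordinate ring by invariant ideals, computes the Ext modules of the subquotients by duality and Bott's theorem, and compares the outcome with the characters of the simple equivariant $\D$-modules found in \cite{Rai}. The second is due to Perlman, in \cite{Per24} for general matrices and in \cite{Per26} for all three cases. It views $Y_p$ as an open part of a Schubert variety, analyzes the Grothendieck--Cousin complex through the structure of parabolic Verma modules, and translates the answer into Dyck patterns. Both approaches give more than the Main Theorem: characters in the first case, weight filtrations and arbitrary Schubert varieties in the second. The proof below gives only the composition factors, and needs much less. It uses no character calculations, no classification of equivariant $\D$-modules, no category $\mc{O}$ and no combinatorics of partitions. Apart from basic sheaf theory, its inputs are the Riemann--Hilbert correspondence, the exactness of the Fourier--Sato transform, and the Betti numbers of Grassmannians.

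\subsection*{Strategy for proving the Main Theorem}
Away from the origin, $Y_p$ is locally the product of a smooth variety with a smaller rank variety. By induction it is then enough to find the multiplicity of $D_0$. The Fourier transform turns $D_0$ into the structure sheaf, whose multiplicity can be read off on the open orbit of $X^*$. That orbit contains a large \emph{convex} set, namely the matrices whose Hermitian part is positive definite. The polar of this set is the cone $C\subset X$ of positive semidefinite matrices over $\K=\C$, $\HH$ or $\R$, according to the type of $X$. This leads to the formula
\begin{equation}\label{eq:key}
[\mc{H}^{\dim X-k}_{Y_p}(\mc{O}_X):D_0]=\dim H^k_c(Y_p\cap C),
\end{equation}
where for symmetric matrices one takes on the right the invariants of a reflection. Finally, if we let the last diagonal entry of a matrix in $Y_p\cap C$ vary, it either sweeps out a closed half-line, which contributes nothing to $H^\bullet_c$, or cannot move at all. The matrices of the second kind form a vector bundle over a Grassmannian.

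The separate ingredients have precedents. The induction is the usual localization argument for determinantal rings (see \cite{BV,LSW}). Microlocal methods and the Fourier transform were applied to these matrix spaces in \cite{BG,Rai}. The passage from a convex set to its polar is a standard property of the Fourier--Sato transform \cite[Prop.~3.7.12]{KS}, exploited for real hyperplane arrangements in \cite{FKS}. That the positive semidefinite matrices of bounded rank give a Thom space over a Grassmannian is, for $\K=\R,\C$, a theorem of Agrachev \cite[Thm.~1]{Agr}. We prove directly the forms of these last two facts that we need. The contribution of this note is the link \eqref{eq:key} with local cohomology, which we have not seen elsewhere.

\subsection*{Organization}
Sections~\ref{subsec:top} and~\ref{subsec:fourier} list the general results that we quote, and Section~\ref{subsec:cone} introduces the cone $C$. The proof of the Main Theorem occupies Section~\ref{sec:proof}.

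\section{Preliminaries}\label{sec:prelim}

We put $d=\dim_\C X$ and attach the following data to $X$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
X&G&\K&a=\dim_\R\K&r&c_s=\operatorname{codim}Y_s\\ \hline
\C^{m\times n}&\GL_m\times\GL_n&\C&2&n&(m-s)(n-s)\\
\bigwedge^2\C^n&\GL_n&\HH&4&\lfloor n/2\rfloor&\binom{n-2s}{2}\\
\Sym^2\C^n&\GL_n&\R&1&n&\binom{n-s+1}{2}
\end{array}
\]
The connected group $G$ acts by $x\mapsto gxh^T$ in the first case and by $x\mapsto gxg^T$ in the others. The non-empty closed $G$-stable subsets of $X$ are $\{0\}=Y_0\subset\cdots\subset Y_r=X$.

\subsection{Compactly supported cohomology and Grassmannians}\label{subsec:top}
Cohomology has coefficients in $\C$, and all spaces are locally compact and semialgebraic. We call $Z$ \defi{acyclic} if $H^\bullet_c(Z)=0$. The following facts are standard (see \cite[Ch.~II--III]{KS}).
\begin{itemize}
\item[(T1)] A closed subset $Z_0\subset Z$ gives a long exact sequence
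\[\cdots\to H^k_c(Z\setminus Z_0)\to H^k_c(Z)\to H^k_c(Z_0)\to\cdots.\]
\item[(T2)] A continuous map $f:Z\to T$ gives a spectral sequence $H^i_c(T,R^kf_!\C)\Rightarrow H_c^{i+k}(Z)$, and the stalks of $R^kf_!\C$ are the groups $H^k_c$ of the fibers. In particular, $Z$ is acyclic if all the fibers are.
\item[(T3)] If $U'\subset U$ are non-empty open convex subsets of $\R^N$, then $H^\bullet_c(U')\to H^\bullet_c(U)$ is an isomorphism, so $U\setminus U'$ is acyclic. For instance, a closed half-line is acyclic.
\item[(T4)] If $E$ is a real vector bundle of rank $\nu$ on a compact connected manifold $T$, with orientation sheaf $\mathrm{or}_E$, then $H^k_c(E)=H^{k-\nu}(T,\mathrm{or}_E)$. A linear automorphism of $E$ over the identity of $T$ acts on this group by the sign of its determinant.
\end{itemize}

Let $\Gr_\K(p,N)$ be the Grassmannian of $p$-dimensional subspaces of $\K^N$, and define
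\begin{equation}\label{eq:defP}
P_{p,N}(q)=\begin{cases}
\binom{N}{p}_{q^a}&\text{if }\K=\C\text{ or }\HH,\\[1ex]
\binom{\lfloor N/2\rfloor}{p/2}_{q^4}&\text{if }\K=\R\text{ and }p\text{ is even},\\[1ex]
0&\text{if }\K=\R\text{ and }p\text{ is odd}.
\end{cases}
\end{equation}
In the first two lines, $P_{p,N}(q)$ is the Poincar\'e polynomial of $\Gr_\K(p,N)$. For $\K=\C,\HH$ this follows from the Schubert cell decomposition, which also shows that the Grassmannian is simply connected. For $\K=\R$ and $p$ even it is the classical computation of the rational cohomology of real Grassmannians (see \cite{Bor}, or \cite{CK} for the formula in this form).

\subsection{$\D$-modules and the Fourier--Sato transform}\label{subsec:fourier}
We write $\pH^k$ for perverse cohomology, normalized so that $\C_X[d]$ is perverse, and $[M:L]$ for the multiplicity of a simple object $L$ as a composition factor of $M$. For simple holonomic $\D$-modules, as for simple perverse sheaves, one has:
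\begin{itemize}
\item[(S)] The restriction of a simple object to a Zariski open subset is either zero or simple, and in the latter case it determines the object.
\end{itemize}

By the Riemann--Hilbert correspondence \cite[Ch.~7]{HTT}, the solution functor, shifted by $d$, is an anti-equivalence from regular holonomic $\D_X$-modules to perverse sheaves. On derived categories it sends $R\Gamma_Y(\mc{O}_X)$ to $\C_Y[d]$, for any closed subvariety $Y\subset X$. It therefore sends $\mc{H}^{d-k}_Y(\mc{O}_X)$ to $\pH^k(\C_Y)$ and $D_0$ to $\C_{\{0\}}$, so that
\begin{equation}\label{eq:RH}
[\mc{H}^{d-k}_Y(\mc{O}_X):D_0]=[\pH^k(\C_Y):\C_{\{0\}}].
\end{equation}

Let $\pi_1,\pi_2$ be the projections of $\{(x,\xi)\in X\times X^*:\Re\xi(x)\geq0\}$ to $X$ and $X^*$. The \defi{Fourier--Sato transform} is the functor $\F=R\pi_{2!}\,\pi_1^{-1}$. Note that $\F(\C_{\{0\}})=\C_{X^*}$. A complex is \defi{conic} if its cohomology sheaves are locally constant along the orbits of $\R_{>0}$. We use the following general theorem.

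\begin{theorem}[{\cite[Thm.~3.7.9, Prop.~10.3.18]{KS}}; see also \cite{Bry}]\label{thm:FS}
For a complex vector space $X$ of dimension $d$, the functor $\F[d]$ is an equivalence between the bounded derived categories of conic $\C$-constructible complexes on $X$ and on $X^*$, and it is exact for the perverse $t$-structures.
\end{theorem}

(The kernel in \cite{KS} is defined by the opposite inequality, which changes $\F$ by $\xi\mapsto-\xi$.)

\subsection{The positive semidefinite cone}\label{subsec:cone}
Write $\xi^*$ for the conjugate transpose of a matrix $\xi$. We identify $X^*$ with $X$, as a real vector space, by $\xi\mapsto\tr(\xi^*\,\cdot\,)$. Then $\Re\xi(x)$ becomes the Euclidean inner product
\[\scpr{x}{\xi}=\Re\tr(\xi^*x),\]
and $g\in G$ acts on $X^*$ as $(g^*)^{-1}$ acts on $X$. Thus the open orbit $\Omega\subset X^*$ consists of the matrices of the largest possible rank $\rho$, where $\rho=2r$ in the skew-symmetric case and $\rho=n$ otherwise.

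Let $X_0\subset X$ be the subspace of matrices that vanish outside the upper left $\rho\times\rho$ block, which we regard as $\rho\times\rho$ matrices. Let $e\in X_0$ be $\left(\begin{smallmatrix}0&I_r\\-I_r&0\end{smallmatrix}\right)$ in the skew-symmetric case, and $I_n$ otherwise. The stabilizer $S\subset G$ of $e\in\Omega$ is isomorphic to a parabolic subgroup of $\GL_m$ for general matrices, and to $\Sp_{2r}$ or $(\Sp_{2r}\times\C^\times)\ltimes\C^{2r}$ for skew-symmetric ones. These groups are connected. For symmetric matrices $S=\mathrm{O}_n(\C)$ has two components, and the non-trivial one contains
\[\sigma=\operatorname{diag}(1,\dots,1,-1).\]

Consider the real subspace
\[V=\{Me\in X_0:M=M^*\}.\]
It is the space of $r\times r$ Hermitian matrices over $\K$. This is clear for general and symmetric matrices. In the skew-symmetric case, for $M$ Hermitian, $Me$ is skew-symmetric exactly when $Me=e\overline{M}$. This says that $M$ is the complex matrix $\left(\begin{smallmatrix}M_1&M_2\\-\overline{M}_2&\overline{M}_1\end{smallmatrix}\right)$ representing a quaternionic matrix $M_1+M_2j$, a passage that preserves positivity and doubles the rank.

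Let $C\subset V$ be the cone of positive semidefinite matrices, and $C^\circ$ the cone of positive definite ones. In all three cases, $Y_p\cap C$ consists of the elements of $C$ of rank at most $p$ over $\K$. We set
\[U=C^\circ+V^\perp,\]
where $V^\perp$ is the orthogonal complement of $V$ in $X$. This is an open convex subset of $X^*$ containing $e$.

\begin{lemma}\label{lem:cone}
\textup{(a)} $U\subset\Omega$.

\textup{(b)} A matrix $x\in X$ lies in $C$ if and only if $\scpr{x}{\xi}\geq0$ for all $\xi\in U$.
\end{lemma}

\begin{proof}
(a) The trace of a product of two complex Hermitian matrices is real, so $iV\perp V$. Since $\dim_\R V=r+a\binom r2=\dim_\C X_0$, we get $V^\perp=iV\oplus X_0^\perp$. Hence the upper left block of any $\xi\in U$ is $(M+iM')e$, with $M,M'$ Hermitian and $M$ positive definite. This block is invertible, because $\Re\, v^*(M+iM')v=v^*Mv>0$ for $v\neq0$.

(b) If $x\notin V$, then $\scpr{x}{\cdot}$ is unbounded below on $e+V^\perp\subset U$. If $x\in V$, the condition reads $\scpr{x}{C^\circ}\geq0$, and diagonalizing $x$ over $\K$ shows that it holds exactly when $x\in C$.
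\end{proof}

\section{General, skew-symmetric and symmetric matrices}\label{sec:proof}

Throughout this section $X$ is any of the three spaces, and $\nu(p)=p+a\binom{p+1}{2}$.

\begin{theorem}\label{thm:origin}
For $0\leq p<r$, with $P_{p,N}$ as in \eqref{eq:defP},
\[\sum_{j\geq0}\,[\mc{H}^j_{Y_p}(\mc{O}_X):D_0]\cdot q^j=q^{d-\nu(p)}\cdot P_{p,r-1}(q^{-1}).\]
\end{theorem}

We first deduce the Main Theorem from this special case.

\begin{proof}[Proof of the Main Theorem]
We prove by induction on $p$, for all sizes of matrices at once, that
\begin{equation}\label{eq:uniform}
H_p(q)=\sum_{s=0}^p[D_s]\cdot q^{c_s-\nu(p-s)}\cdot P_{p-s,\,r-s-1}(q^{-1}).
\end{equation}
The group $G$ permutes the finitely many supports of the composition factors of $\mc{H}^j_{Y_p}(\mc{O}_X)$. Being connected, it fixes each of them, so each is some $Y_s$ with $s\leq p$. By Kashiwara's equivalence the only simple module supported on $Y_0$ is $D_0$, and Theorem~\ref{thm:origin} shows that its coefficient is the one in \eqref{eq:uniform}. This settles the case $p=0$.

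Suppose that $p\geq1$. Write $x=\left(\begin{smallmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{smallmatrix}\right)$, where the block $x_{11}$ is $2\times2$ in the skew-symmetric case and $1\times1$ otherwise. Let $W\subset X$ be the open set where $x_{11}$ is invertible; it meets $Y_s$ for every $s\geq1$. The Schur complement
\[\pi:W\to X',\qquad \pi(x)=x_{22}-x_{21}x_{11}^{-1}x_{12},\]
maps $W$ to a matrix space $X'$ of the same type, whose data we mark with primes. It identifies $W$ with $T\times X'$, where $T$ is the smooth connected variety parametrizing the blocks other than $x_{22}$, and it identifies $Y_s\cap W$ with $T\times Y'_{s-1}$. Hence $\pi^*$ is exact, and
\[\mc{H}^j_{Y_p}(\mc{O}_X)|_W=\pi^*\mc{H}^j_{Y'_{p-1}}(\mc{O}_{X'}),\qquad D_s|_W=\pi^*D'_{s-1}\quad(s\geq1).\]
By induction, all the composition factors of $\mc{H}^j_{Y_p}(\mc{O}_X)|_W$ are of the form $D_s|_W$ with $1\leq s\leq p$. Every factor of $\mc{H}^j_{Y_p}(\mc{O}_X)$ other than $D_0$ has non-zero restriction to $W$, so by (S) it is one of these $D_s$. Moreover, the coefficient of $[D_s]$ in $H_p(q)$ equals that of $[D'_{s-1}]$ in $H'_{p-1}(q)$. As $r'=r-1$ and $c'_{s-1}=c_s$, this proves \eqref{eq:uniform}.

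It remains to rewrite \eqref{eq:uniform}. Put $t=p-s$ and $u=r-p$. For symmetric matrices $\nu(t)=\binom{t+2}{2}-1$, and \eqref{eq:uniform} is \eqref{eq:symm}. In the other two cases we use
\[\binom{r-s-1}{t}_{q^{-a}}=q^{-at(u-1)}\binom{r-s-1}{t}_{q^a}.\]
For general matrices the resulting exponent of $q$ is
\[(u+t)^2+(n-s)(m-n)-(t^2+2t)-2t(u-1)=u^2+(n-s)(m-n),\]
as in \eqref{eq:general}. For skew-symmetric matrices of size $n=2r+\epsilon$, with $\epsilon\in\{0,1\}$, it is
\[2(u+t)^2+(2\epsilon-1)(u+t)-(2t^2+3t)-4t(u-1)=2u^2+(2\epsilon-1)u+2\epsilon t,\]
as in \eqref{eq:skew}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
Let $Y=Y_p$ and $Y^+=\{x\in Y:\scpr{x}{e}\geq0\}$. The set $Y^+$ is stable under $S$ and contains $Y\cap C$ as a closed subset. The theorem follows from three claims, which are proved afterwards.

\smallskip
\underline{Claim 1:} $[\mc{H}^{d-k}_Y(\mc{O}_X):D_0]=\dim H^k_c(Y^+)^S$ for all $k$.

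\smallskip
\underline{Claim 2:} The restriction map $H^\bullet_c(Y^+)\to H^\bullet_c(Y\cap C)$ is an isomorphism.

\smallskip
\underline{Claim 3:} Let $\mc{L}$ be the tautological bundle on $\Gr_\K(p,r-1)$, let $\Herm(\mc{L})$ be the real vector bundle of its self-adjoint endomorphisms, and let $E=\Herm(\mc{L})\oplus\mc{L}$. Then $H^\bullet_c(Y\cap C)\simeq H^\bullet_c(E)$. For $\K=\R$, the action of $\sigma$ corresponds to that of the automorphism $(\mathrm{id},-\mathrm{id})$ of $E$.

\smallskip
Assume the claims. The real rank of $E$ is $p+a\binom p2+ap=\nu(p)$. If $\K=\C$ or $\HH$, then $S$ is connected, so it acts trivially on $H^\bullet_c(Y^+)$, and $E$ is orientable since its base is simply connected. If $\K=\R$, then the $S$-invariants are the $\sigma$-invariants, and by (T4) the element $\sigma$ acts on $H^\bullet_c(E)$ by $(-1)^p$. So for $p$ odd there are no invariants. For $p$ even every class is invariant, and $E=\Sym^2\mc{L}\oplus\mc{L}$ is orientable because $\det E=(\det\mc{L})^{\otimes(p+2)}$. In all cases (T4) and \eqref{eq:defP} give
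\[\sum_k\dim H^k_c(Y^+)^S\cdot q^k=q^{\nu(p)}\cdot P_{p,r-1}(q),\]
and the theorem follows from Claim~1 by setting $j=d-k$.

\smallskip
\underline{Proof of Claim 1:} Consider the projection
\[f:\mc{Z}=\{(x,\xi)\in Y\times\Omega:\scpr{x}{\xi}\geq0\}\longrightarrow\Omega.\]
Since $\mc{Z}$ is $G$-stable and $\Omega=G/S$, the map $f$ is the fiber bundle $G\times_SY^+\to G/S$. Therefore
\[L^k=\mc{H}^k(\F\C_Y)|_\Omega=R^kf_!\C\]
is a local system with fiber $H^k_c(Y^+)$. Its monodromy is given by the surjection $\pi_1(\Omega)\to\pi_0(S)$, followed by the action of $\pi_0(S)$ on the fiber. As $\pi_0(S)$ is finite, the trivial local system occurs in $L^k$ with multiplicity $\dim H^k_c(Y^+)^S$. Since all the $L^k$ are local systems, we have $\pH^k(\F\C_Y[d])|_\Omega=L^k[d]$. Applying \eqref{eq:RH}, then Theorem~\ref{thm:FS}, then (S), we obtain
\begin{align*}
[\mc{H}^{d-k}_Y(\mc{O}_X):D_0]&=[\pH^k(\C_Y):\C_{\{0\}}]=[\pH^k(\F\C_Y[d]):\C_{X^*}[d]]\\
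&=[L^k:\C_\Omega]=\dim H^k_c(Y^+)^S.
\end{align*}

\smallskip
\underline{Proof of Claim 2:} By Lemma~\ref{lem:cone}, we have $U\subset\Omega$, and $Z=f^{-1}(U)$ contains $Z_0=(Y\cap C)\times U$ as a closed subset. We project this pair first to $Y$ and then to $U$.

The fiber of $Z\setminus Z_0$ over a point $x\in Y\setminus C$ is $U\setminus U_x$, where
\[U_x=\{\xi\in U:\scpr{x}{\xi}<0\}.\]
The set $U_x$ is open and convex, and it is non-empty by Lemma~\ref{lem:cone}(b). By (T3) and (T2), $Z\setminus Z_0$ is acyclic. So $H^\bullet_c(Z)\to H^\bullet_c(Z_0)$ is an isomorphism by (T1).

On the other hand, $Z$ and $Z_0$ are fiber bundles over $U\simeq\R^{2d}$, so their higher direct images with compact support are constant sheaves on $U$. The two spectral sequences (T2) are thus concentrated in the column $i=2d$. They identify the isomorphism $H^{2d+k}_c(Z)\to H^{2d+k}_c(Z_0)$ with the restriction map between the fibers over $e$, which is $H^k_c(Y^+)\to H^k_c(Y\cap C)$.

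\smallskip
\underline{Proof of Claim 3:} Write an $r\times r$ Hermitian matrix over $\K$ as
\[x=\begin{pmatrix}B&v\\v^*&z\end{pmatrix},\qquad v\in\K^{r-1},\quad z\in\R.\]
It is positive semidefinite if and only if $B$ is positive semidefinite, $v=Bw$ for some $w$, and $z\geq z_0$, where $z_0=w^*Bw$ depends only on $(B,v)$. In that case $x$ is congruent to the block diagonal matrix $B\oplus(z-z_0)$. So $\rk x=\rk B$ if $z=z_0$, and $\rk x=\rk B+1$ if $z>z_0$.

On the closed subset of $Y\cap C$ where $\rk B<p$, every value $z\geq z_0$ is allowed. The non-empty fibers of the map $x\mapsto(B,v)$ on this subset are closed half-lines, so the subset is acyclic by (T2) and (T3). By (T1), we may replace $Y\cap C$ with the complementary open subset.

There $\rk B=p$, which forces $z=z_0$. A point of this subset thus amounts to a subspace $L=\operatorname{im}B\in\Gr_\K(p,r-1)$, a positive definite operator $B|_L$ on $L$, and a vector $v\in L$. The map $x\mapsto(L,\log(B|_L),v)$ is a homeomorphism of the subset onto $E$. For $\K=\R$, the element $\sigma$ fixes $B$ and $z$, and sends $v$ to $-v$.
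\end{proof}

\begin{example}
Take $p=1$ and $2\times2$ matrices. For general matrices, $Y_1\cap C$ is the cone over $\C\mathbb{P}^1$, homeomorphic to $\R^3$. Hence $D_0$ occurs once, in cohomological degree $4-3=1$. For symmetric matrices, $Y_1\cap C$ is the cone over $\R\mathbb{P}^1$, homeomorphic to $\R^2$, and $\sigma$ acts on it as a reflection. Hence $D_0$ does not occur. This is the simplest instance of the parity condition in \eqref{eq:symm}.
\end{example}

\end{document}
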